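\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{computation}{Allcock's computation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Reflective lattices and a triangle inequality]{Reflective Lorentzian lattices of rank 3 and a triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock proved, with computer assistance, that up to scale there are
$8595$ reflective lattices of signature $(2,1)$.  We shorten the part of
the proof that is done by hand.  One triangle inequality shows that
every such lattice has three simple roots with a small connected Cartan
matrix.  One periodicity statement then decides both reflectivity and
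isometry.  We do not reproduce the machine count: the number $8595$ is
quoted from Allcock's search, which we prove to be exhaustive.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

A Lorentzian lattice is called reflective when its reflections generate a
subgroup of finite index in its isometry group.  Such lattices supply
arithmetic hyperbolic Coxeter groups, and they arise as Picard lattices
of K3 surfaces and as root lattices of Kac--Moody algebras.  In rank~$3$,
Nikulin \cite{Nikulin-rk3} found those of square-free determinant, and
Allcock \cite{Allcock-rk3} found them all.  There are $8595$ up to
scale; they are listed in \cite{Allcock-table}.

Allcock's proof has a part done by hand and a part done by machine.  The
first confines the reflective lattices to an explicit finite list and
develops tools for testing the entries.  The second goes through the
list.  In this paper we simplify the first part.  The main point is that
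a polygon's unit normals obey a triangle inequality whenever the middle
one of three edges is the farthest from some base point.  Using this
twice gives Allcock's bounds, with no analysis of how bisectors cross.
We then need only one $3\times3$ matrix in place of five families of
matrices of sizes $3$, $4$ and~$5$, and a basis of three consecutive
simple roots in place of fourteen kinds of corner symbol.

The paper falls short of an independent proof of the count.  No program
was run for it, and we know no way to reach the number $8595$ by hand.
What we prove in full, using nothing from \cite{Allcock-rk3}, is
theorem~\ref{thm-procedure}: a short explicit procedure terminates and
produces each reflective lattice exactly once.  For the number of lattices
produced (theorem~\ref{thm-main}) we quote the output of Allcock's
computer search.  That output is a substantial part of his theorem, and
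in accepting it one accepts his program and the testing methods built
into it.

Most of the ideas have ancestors.  Choosing an edge that is extremal with
respect to a base point is Nikulin's method of narrow parts
\cite{Nikulin-1980}\cite[\S4]{Nikulin-rk3}, which Bogachev
\cite{Bogachev} developed into his method of the outermost edge.  The
numerical bounds, and the step of passing over short right-angled edges,
are in \cite[\S3]{Allcock-rk3}.  Allcock's polygon theorem is still the
one in use: Mark \cite{Mark} and Mcleod \cite{Mcleod} rely on it for their
classifications over real quadratic rings.  Walking along the boundary of
a chamber appears in \cite{Mark} and \cite{Allcock-edgewalk}, and
disproving reflectivity by a chamber symmetry of infinite order is
standard.  Allcock has also noted \cite[\S4]{Allcock-edgewalk} that the
logic becomes simpler if Vinberg's algorithm is applied to every entry of
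the list, and we follow this.  Our contribution is the short proof in
section~\ref{sec-polygon} and the lighter bookkeeping after it.

Section~\ref{sec-background} collects the standard facts we use.
Section~\ref{sec-polygon} does the work of Theorem~1 and Lemmas 2--5 of
\cite{Allcock-rk3}, and section~\ref{sec-chamber} that of Lemmas 6--9
there.  Section~\ref{sec-frames} gives a substitute for corner symbols.
The classification is in section~\ref{sec-classification}.  Statement
numbers in \cite{Allcock-rk3} refer to the arXiv version.

\section{Background}
\label{sec-background}

{\it Lattices and roots:\/}
A lattice $L$ is a free abelian group of rank~$3$ with a $\Q$-valued
symmetric bilinear form of signature $(2,1)$.  It is unscaled if its inner
products are integers with no common factor; exactly one positive multiple
of the form has this property.  For vectors $x,y$ of positive norm put
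$$
c(x,y)=-\frac{2\,x\cdot y}{y^2},
\qquad
m(x,y)=c(x,y)\,c(y,x)=\frac{4(x\cdot y)^2}{x^2\,y^2}.
$$
A root is a primitive $r\in L$ with $r^2>0$ and $2\,v\cdot r/r^2\in\Z$ for
all $v\in L$.  So $c(x,y)$ and $m(x,y)$ are integers when $x$ and $y$ are
roots.

{\it Polygons:\/}
Fix one of the two cones of negative-norm vectors in $\R^{2,1}$, the
future cone.  Its rays form the hyperbolic plane $H^2$.  Let $P$ be a
convex polygon with no obtuse angles.  We name each edge by an outward
normal vector $e$, so $v\cdot e\leq0$ for $v\in P$.  Two edges are
adjacent if they share an endpoint, in $H^2$ or at infinity, and such a
point is a corner.  By \cite{Andreev}\cite{Vinberg-survey}, distinct edges
$e,f$ satisfy
\begin{equation}
\label{eq-adjacent}
e\cdot f\leq0,\qquad
\hbox{and $m(e,f)\leq4$ if and only if they are adjacent.}
\end{equation}
Any three edges are linearly independent.  Indeed, pair a linear relation
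among them with an interior point of one of the edges.  This shows that
the other two coefficients are both zero or have opposite signs.  Three
numbers cannot have pairwise opposite signs, so all of them vanish.

{\it Chambers:\/}
Let $\Gamma$ be the group of isometries of $L$ that preserve the future
cone, and $W$ the subgroup generated by the reflections in roots.  Every
reflection in $\Gamma$ is the reflection in a root.  The mirrors $r^\perp$
cut $H^2$ into chambers.  These are convex polygons without obtuse angles,
possibly with infinitely many edges, and $W$ permutes them simply
transitively \cite{Vinberg-survey}.  Thus $\Gamma=W\rtimes\Gamma_P$, where
$\Gamma_P$ is the stabilizer of a chamber $P$.  The simple roots of $P$ are
the roots that are outward normals of its edges.

{\it Finite area:\/}
The group $\Gamma$ is discrete and has finite covolume \cite{BHC}.  So $L$
is reflective if and only if $\Gamma_P$ is finite, if and only if $P$ is a
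finite-sided polygon of finite area.  By Siegel's theorem
\cite[ch.~4]{Katok}, $\Gamma\backslash H^2$ becomes a compact surface,
possibly with boundary, when its finitely many cusps are filled in.  Only
finitely many of its points come from centers of rotations.  The
stabilizer of a cusp is infinite cyclic, or infinite dihedral and
generated by two reflections.

{\it Vinberg's algorithm:\/}
Given $L$, this algorithm \cite{Vinberg-algorithm} prints the simple roots
of a chamber one after another, and each of them is printed after finitely
many steps.  We use nothing else about it.

\section{Three edges of a hyperbolic polygon}
\label{sec-polygon}

In this section $P$ is a finite-sided convex polygon of finite area with
no obtuse angles, and edges are named by their unit normals.  For distinct
edges $e,f$ define
$$
d(e,f)=\sqrt{(e-f)^2}=\sqrt{2+\sqrt{m(e,f)}}.
$$
Then $d\geq\sqrt2$, with equality exactly for orthogonal edges, and
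$d\leq2$ exactly for adjacent edges.  The condition $d<2\sqrt2$ is the
same as $m<36$.

\begin{theorem}
\label{thm-polygon}
There are distinct edges $r,t,r'$ of $P$ such that the numbers
$m=m(r,t)$, $m'=m(r',t)$ and $l=m(r,r')$ satisfy
\begin{gather}
\label{eq-small}
0<m<36,\qquad m'\leq m,\qquad \hbox{$l>4$ or $l\geq m$},\\
\label{eq-triangle}
\sqrt{2+\sqrt{l}}<\sqrt{2+\sqrt{m}}+\sqrt{2+\sqrt{m'}}.
\end{gather}
They are consecutive, with the following exceptions.  If $m>4$ then one
edge $s$ lies between $r$ and $t$, and is orthogonal to both.  If $m'>4$
then one edge $s'$ lies between $t$ and $r'$, and is orthogonal to both.
\end{theorem}

In particular $0<l<900$.  For the proof, choose a point $p\in H^2$ on none
of the finitely many lines $(e-f)^\perp$, and call $-p\cdot e$ the
{\bf height} of the edge $e$.  Distinct edges have distinct heights.

\begin{lemma}
\label{lem-triangle}
If $r,t,r'$ are distinct edges and $t$ is the highest of the three, then
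$d(r,r')<d(r,t)+d(t,r')$.
\end{lemma}

\begin{proof}
Write $r-t=au$ and $r'-t=a'u'$, where $a=d(r,t)$, $a'=d(t,r')$ and $u,u'$
are unit vectors.  By hypothesis $u$ and $u'$ have positive inner product
with $p$.  They have negative inner product with any interior point $q$ of
the edge $t$.  So $u+u'$ is nonzero and orthogonal to some vector on the
segment from $p$ to $q$.  That vector has negative norm, so $(u+u')^2>0$,
which says $u\cdot u'>-1$.  Therefore
$d(r,r')^2=(au-a'u')^2<(a+a')^2$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-polygon}]
Call an edge a {\bf peak} if it is orthogonal to both of its neighbors and
higher than both.  Call the other edges {\bf ordinary}.  Two peaks are
never adjacent, so successive ordinary edges are either adjacent or the
two neighbors of a peak.  Either way they have $d<2\sqrt2$, using
lemma~\ref{lem-triangle} in the second case.  There are at least three
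ordinary edges, since otherwise $P$ would be a triangle with two right
angles or a quadrilateral with four.  We will choose $r,t,r'$ to be
successive ordinary edges.  This gives $m,m'<36$ and, by
\eqref{eq-adjacent}, the statements about $s$ and~$s'$.

Suppose there are at least four ordinary edges.  Let $t$ be the highest of
them, and let $r,r'$ be the next ordinary edges on its two sides, named so
that $m'\leq m$.  Lemma~\ref{lem-triangle} gives \eqref{eq-triangle}.
Since $r$ and $r'$ are not adjacent, $l>4$.  If $m$ were $0$ then $r$ and
$r'$ would be the neighbors of $t$, orthogonal to it and lower than it.
Then $t$ would be a peak.  So $m>0$.

Now suppose there are exactly three, and name them so that
$m'\leq m\leq l$.  Then \eqref{eq-triangle} holds because all three values
of $d$ lie in $[\sqrt2,2\sqrt2)$.  If $m$ were $0$ then $t$ would be a
common perpendicular of $r$ and $r'$.  These would be ultraparallel, hence
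the two neighbors of a peak, which would be a second common perpendicular.
This is impossible, so $m>0$.
\end{proof}

\begin{remarks}
Inequality \eqref{eq-triangle} is the bound $\lambda<K$ of
\cite[\S3]{Allcock-rk3}, where the vectors $r-t$ and $r'-t$ occur as
normals to bisectors.  The cases with none, one and both of $s,s'$ present
are the numerical forms of Allcock's short edge, short pair and close
pair.  No arithmetic was used, so theorem~\ref{thm-polygon} also gives the
statement imported in \cite[Theorem~5.1]{Mcleod}.
\end{remarks}

\section{Three simple roots of a Weyl chamber}
\label{sec-chamber}

Now we turn theorem~\ref{thm-polygon} into a finite list of lattices.  By
a {\bf sextuple} we mean positive integers $A,B,C,C'$ together with
integers $A',B'$, both positive or both zero, such that $AB'C'=A'BC$.
Write $\beta$ for this common value, and put
$$
m=AB,\qquad m'=A'B',\qquad l=CC',\qquad \Delta=m+m'+l+\beta-4.
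$$
The Cartan matrix and Gram matrix of the sextuple are
$$
M=\begin{pmatrix}2&-B&-C'\\-A&2&-A'\\-C&-B'&2\end{pmatrix},
\qquad
G=\begin{pmatrix}2AC&-ABC&-ACC'\\-ABC&2BC&-\beta\\-ACC'&-\beta&2AC'\end{pmatrix}.
$$
We have $G=\mathrm{diag}(AC,BC,AC')\,M$ and $\det M=-2\Delta$.  As $G$ has
positive diagonal, it has signature $(2,1)$ exactly when $\Delta>0$.  In
that case give $\Q^3$ the inner product $G$, and call its standard basis
$r,t,r'$.

A {\bf candidate} is a lattice $L$ with
$$
\Z^3\subseteq L\subseteq M^{-1}\Z^3,
$$
for a sextuple satisfying $\Delta>0$, \eqref{eq-small} and
\eqref{eq-triangle}, subject to two conditions.  First, $r,t,r'$ are
primitive in $L$.  They are then roots, because the entries of $Mv$ are the
numbers $2\,v\cdot x/x^2$ for $x=r,t,r'$.  Second, if $m>4$ then some root
$s$ of $L$ is orthogonal to $r$ and $t$, and if $m'>4$ then some root $s'$
is orthogonal to $t$ and $r'$.  The second condition is tested on a single
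primitive vector in each case.

\begin{lemma}
\label{lem-candidates}
There are finitely many candidates.  Each has two mirrors that meet in
$H^2$ or at infinity.  Every reflective lattice is a candidate, up to
scale.
\end{lemma}

\begin{proof}
The bounds $m,m'<36$ and $l<900$ leave finitely many sextuples.  For each,
$L/\Z^3$ is a subgroup of a group of order $2\Delta$.  The mirror of $r$
meets that of $t$ if $m\leq4$, and that of $s$ otherwise.

Let $L$ be reflective.  Apply theorem~\ref{thm-polygon} to a chamber, and
now let $r,t,r'$ (and $s,s'$) denote the simple roots of the edges it
provides.  Set
\begin{align*}
A&=c(r,t),&A'&=c(r',t),&C&=c(r,r'),\\
B&=c(t,r),&B'&=c(t,r'),&C'&=c(r',r).
\end{align*}
These are nonnegative integers, and $AB$, $A'B'$, $CC'$ are the $m$, $m'$,
$l$ of the theorem.  They form a sextuple, since $m,l>0$ and both $AB'C'$
and $A'BC$ equal
$-8(r\cdot t)(t\cdot r')(r'\cdot r)/(r^2\,t^2\,r'^{\,2})$.  We have
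$t^2/r^2=B/A$ and $r'^{\,2}/r^2=C'/C$.  So if we scale $L$ to make
$r^2=2AC$, then the basis $r,t,r'$ of $L\otimes\Q$ has Gram matrix $G$.
Hence $\Delta>0$.  In this basis $\Z^3\subseteq L\subseteq M^{-1}\Z^3$,
because $r,t,r'$ are roots.  The two remaining conditions hold by
construction.
\end{proof}

The root $s$ imposes a divisibility condition, which we will need in order
to compare our list with Allcock's.  Suppose $m>4$ and $s\neq0$ is
orthogonal to $r$ and $t$.  The unit vectors along $r,t,r'$ have Gram
determinant $(\det M)/8=-\Delta/4$.  Replacing the last of them by its
projection to the line of $s$ does not change this determinant, and shows
that it equals $(1-m/4)\,m(r',s)/4$.  Therefore
\begin{equation}
\label{eq-N}
c(r',s)\,c(s,r')=N:=\frac{4\Delta}{m-4}.
\end{equation}
In the same way $c(r,s')\,c(s',r)=N':=4\Delta/(m'-4)$ when $m'>4$.

\section{Frames}
\label{sec-frames}

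Lattices in this section are unscaled.  A {\bf frame} is an ordered triple
$(x,y,z)$ of simple roots of one chamber, where $x$ and $z$ are the two
neighbors of $y$.  It is a basis of $L\otimes\Q$.  Its {\bf type} consists
of its Gram matrix and the subgroup of $\Q^3$ formed by the coordinates of
the vectors of $L$ in this basis.  Types can be compared by putting the
subgroups in Hermite normal form.  By definition, frames of $L$ and $L'$
have the same type just if the linear map from one to the other is an
isometry $L\to L'$.

\begin{lemma}
\label{lem-frames}
Suppose two mirrors of $L$ meet in $H^2$ or at infinity, and let $P$ be a
chamber.
\begin{enumerate}
\item
$P$ has a pair of adjacent simple roots.  Any such pair $x_0,x_1$ extends
to a sequence $(x_i)_{i\in\Z}$ of simple roots of $P$ in which every
$F_i=(x_{i-1},x_i,x_{i+1})$ is a frame.  For some $n>0$, the frames $F_n$
and $F_0$ have the same type.
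\item
For such an $n$, let $g$ be the linear map taking $F_0$ to $F_n$.  Then $L$
is reflective if and only if $g^{12}=1$.
\item
If $L$ is reflective, let $\Sigma(L)$ be the set of types of
$F_0,\dots,F_{n-1}$ and of their reversals.  Two reflective lattices are
isometric if and only if they have the same set $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The point where the two mirrors meet is a corner of some chamber, so
every chamber has a corner.  Let $X$ be the compact surface obtained by
filling in the cusps of $\Gamma\backslash H^2=\Gamma_P\backslash P$.  Its
boundary consists of the images of the mirrors and of the cusps with
dihedral stabilizer.  So $\partial X$ is the quotient by $\Gamma_P$ of the
graph $Y$ formed by the edges and corners of $P$.  An element of
$\Gamma_P$ that fixes a point of $Y$ is the identity or a reflection, and
$\Gamma_P$ contains no reflections.  Hence $Y\to\partial X$ is a covering
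map.  The component of $Y$ through the corner of $x_0,x_1$ covers a circle
that contains finitely many images of corners.  It is therefore a chain of
edges $x_i$, either closed or infinite in both directions.  Going once
around the circle gives an element of $\Gamma_P$ taking $F_0$ to some $F_n$
with $n>0$.

(2) The map $g$ is an isometry of $L$.  The middle edge of a frame
$(x,y,z)$ is given by the cone
$\{v\in y^\perp: v\cdot x\leq0,\ v\cdot z\leq0\}$, which lies in the closed
future cone.  The chamber of the frame lies along this edge, on the side
$v\cdot y\leq0$.  So $g$ preserves the future cone and $P$, and it follows
that $g(x_i)=x_{i+n}$ for all $i$.  If $L$ is reflective then $\Gamma_P$ is
finite, and $g^{12}=1$ because the finite orders in $\mathrm{GL}_3(\Z)$ are
$1$, $2$, $3$, $4$ and $6$.  Conversely, if $g^{12}=1$ then the chain of
edges closes up.  The convex polygon $P$ is then bounded by this chain, so
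it has finite area.

(3) When $L$ is reflective, each frame of $P$ is some $F_i$ or its
reversal.  Since $W$ is transitive on chambers, $\Sigma(L)$ is the set of
types of all frames of $L$.  Any isometry, composed with $-1$ if necessary,
takes frames to frames.  So isometric lattices have the same set $\Sigma$.
Conversely, one common type already gives an isometry.
\end{proof}

All these objects can be computed.  By \eqref{eq-adjacent}, we may take for
$x_0,x_1$ the first two roots printed by Vinberg's algorithm that have
$m(x_0,x_1)\leq4$.  After that, $x_{i+1}$ is the only simple root other than
$x_{i-1}$ and $x_i$ with $m(x_i,x_{i+1})\leq4$, and $x_{-1}$ is found in the
same way.  These roots exist by the lemma, so the algorithm eventually
prints them.

\section{The classification}
\label{sec-classification}

We first state what has been proved without any machine computation.

\begin{theorem}
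\label{thm-procedure}
The following procedure terminates, and its output contains exactly one
lattice from each isometry class of unscaled reflective lattices of
signature $(2,1)$, and nothing else.
\begin{enumerate}
\item
List the candidates of section~\ref{sec-chamber}, and rescale each to be
unscaled.
\item
For each of them compute $F_0,F_1,\dots$ until the type of $F_0$ recurs.
Keep the candidate if the resulting map $g$ has $g^{12}=1$.
\item
From the candidates kept, output one for each value of $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
By lemma~\ref{lem-candidates}, the list is finite and contains every
unscaled reflective lattice, and lemma~\ref{lem-frames} applies to each
entry.  The three parts of that lemma say that the second step terminates,
that it keeps exactly the reflective entries, and that the third step
selects one from each isometry class.
\end{proof}

The size of the output is known from the search reported in the proof of
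\cite[Theorem~13]{Allcock-rk3}.  Here is that search in our notation.  It
is the one input that we take from \cite{Allcock-rk3}, and we have not
repeated it.

\begin{computation}
Take every sextuple that satisfies $\Delta>0$, inequality
\eqref{eq-triangle}, and one of
\begin{enumerate}
\item[(a)] $m\leq4$ and $m'\leq4$;
\item[(b)] $4<m<36$, $m'\leq4$ and $l>4$;
\item[(c)] $4<m<36$, $4<m'<36$ and $l>4$.
\end{enumerate}
In cases {\rm(b)} and {\rm(c)}, require $N\in\Z$, choose a positive divisor
$k$ of $N$, and adjoin to $r,t,r'$ the vector $s$ orthogonal to $r,t$ with
$c(r',s)=k$.  In case {\rm(c)}, also require $N'\in\Z$, choose a positive
divisor $k'$ of $N'$, adjoin the vector $s'$ orthogonal to $t,r'$ with
$c(r,s')=k'$, and require $c(s,s'),c(s',s)\in\Z$.  For all such choices,
list the lattices in which the resulting $3$, $4$ or $5$ vectors are roots.
Omit a lattice if one of its mirrors cuts into the angle at the vertex
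formed by two consecutive members of $r,(s),t,(s'),r'$.

The list has $204520$ entries, counted with repetitions.  Up to scale and
isometry, it contains exactly $8595$ reflective lattices.
\end{computation}

The letters $A,B,A',B',C,C',\beta,N,N',k,k'$ have the same meanings as in
\cite[\S4]{Allcock-rk3}, with all the weights there equal to $2$.  The five
matrices displayed there are the Gram matrices of $r,(s),t,(s'),r'$, at our
scale when $m'=0$ and at $B'/C$ times our scale otherwise.

\begin{theorem}[Allcock]
\label{thm-main}
The number of reflective lattices of signature $(2,1)$, counted up to scale
and isometry, is $8595$.
\end{theorem}

\begin{proof}[Proof, given the computation]
We must show that every reflective lattice $L$ is on the list.  Take the
consecutive simple roots $r,(s),t,(s'),r'$ and the sextuple from the proof
of lemma~\ref{lem-candidates}.  They satisfy $\Delta>0$ and
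\eqref{eq-triangle}, and \eqref{eq-small} implies one of (a), (b), (c).  If
$m>4$ then $k=c(r',s)$ and $c(s,r')$ are nonnegative integers, because $r'$
and $s$ are distinct simple roots.  Their product is $N>0$ by
\eqref{eq-N}, so $N$ is an integer and $k$ is a positive divisor of it.
The same holds for $N'$ and $k'=c(r,s')$ if $m'>4$, and in that case
$c(s,s')$ and $c(s',s)$ are integers because $s$ and $s'$ are roots.
Finally, no mirror cuts into an angle of a chamber, so $L$ is not omitted.
\end{proof}

\begin{remark}
Carrying out the procedure of theorem~\ref{thm-procedure} would make
theorem~\ref{thm-main} independent of \cite{Allcock-rk3}.  We make no claim
about its running time.  Allcock reports \cite[\S4]{Allcock-edgewalk} that
he later ran Vinberg's algorithm on all $204520$ entries, most in under a
second and some in many hours.  The same paper gives a method for finding
the next corner of a chamber that is designed to avoid these delays.
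\end{remark}

\begin{thebibliography}{99}

\bibitem{Allcock-rk3}
D. Allcock, The reflective Lorentzian lattices of rank 3,
{\it Mem. Amer. Math. Soc.} {\bf 220} (2012), no.~1033; arXiv:1010.0486.

\bibitem{Allcock-table}
D. Allcock, Unabridged table of reflective Lorentzian lattices of rank 3,
arXiv:1111.1264.

\bibitem{Allcock-edgewalk}
D. Allcock, An alternative to Vinberg's algorithm, arXiv:2110.03784.

\bibitem{Andreev}
E. M. Andreev, Intersection of plane boundaries of a polytope with acute
angles, {\it Math. Notes} {\bf 8} (1970), 761--764.

\bibitem{Bogachev}
N. V. Bogachev, Classification of $(1,2)$-reflective anisotropic hyperbolic
lattices of rank~4, {\it Izv. Math.} {\bf 83} (2019), 1--19;
arXiv:1903.08147.

\bibitem{BHC}
A. Borel and Harish-Chandra, Arithmetic subgroups of algebraic groups,
{\it Ann. of Math.} {\bf 75} (1962), 485--535.

\bibitem{Katok}
S. Katok, {\it Fuchsian Groups}, University of Chicago Press, 1992.

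\bibitem{Mark}
A. Mark, The classification of rank 3 reflective hyperbolic lattices over
$\Z[\sqrt2]$, arXiv:1512.01133.

\bibitem{Mcleod}
J. Mcleod, Reflective hyperbolic lattices of rank 3 over $\Z[\varphi]$ and
$\Z[\frac{1+\sqrt{13}}{2}]$, arXiv:2612.03632.

\bibitem{Nikulin-1980}
V. V. Nikulin, On arithmetic groups generated by reflections in Lobachevsky
spaces, {\it Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 44} (1980), 637--669.

\bibitem{Nikulin-rk3}
V. V. Nikulin, On the classification of hyperbolic root systems of rank
three, {\it Proc. Steklov Inst. Math.} {\bf 230} (2000);
arXiv:alg-geom/9711032, alg-geom/9712033, math/9905150.

\bibitem{Vinberg-algorithm}
E. B. Vinberg, On groups of unit elements of certain quadratic forms,
{\it Math. USSR-Sb.} {\bf 16} (1972), 17--35.

\bibitem{Vinberg-survey}
E. B. Vinberg, Hyperbolic reflection groups,
{\it Russian Math. Surveys} {\bf 40} (1985), no.~1, 31--75.

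\end{thebibliography}

\end{document}
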